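# Exact Self-Structuring and Internal Avalanches in a Recycled Packing of Bricks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a two-dimensional granular packing in which particles are extracted at the base and returned to the top. For identical bricks, the steady state splits into long-lived perfect crystals whose size is proportional to their height. We find the avalanche distribution in closed form for every system width. In a wide system $P(s>n)\simeq \ln n/(2\pi\sqrt n)$, so that $\tau=3/2$ with a logarithmic correction, while the usual scaling relation between sizes and heights fails. For any continuous distribution of brick thickness we prove the bound $\tau\le 3/2$. For exponential thickness we prove $\tau=7/5$, so universality can break down even when particles fall only short distances.

---

Slowly driven granular media are a natural testing ground for self-organized criticality [1], and some models of surface avalanches have been solved exactly [2]. Much less is known about internal avalanches, which are set off by extracting a particle from the base of a packing [3,4]. Krishnamurthy, Loreto, Herrmann, Manna and Roux [5] simulated "Tetris" packings in which each extracted particle is returned to the top. They saw ordered grains separated by loose boundaries, and measured power laws for avalanche sizes and heights, with exponents $\tau=1.5\pm0.05$ and $\beta=1.95\pm0.05$. A mean-field balance for avalanches of height $h$ and width $h^\gamma$ led them to

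$$\beta-1=\gamma,\qquad \tau=1+\frac{\gamma}{1+\gamma},\tag{1}$$

and hence to $\tau\le3/2$ for compact packings. To our knowledge, neither the structure nor the exponents have been derived for any two-dimensional packing under this dynamics.

In this Letter we derive both for a packing of bricks. We first find the steady state for an arbitrary distribution of brick thickness. For identical bricks we then prove that the medium structures itself, and we compute the full avalanche distribution. This lets us test Eq. (1) and replace the mean-field bound by a rigorous one. Finally, we show that random thickness can change the universality class.

The container has a rigid floor and $L=2M\ge4$ columns, with periodic boundary conditions. A brick in column $x$ covers the horizontal interval $[x-1,x+1]$, so it obstructs bricks in columns $x$ and $x\pm1$. Its thickness $\omega>0$ is either 1 for all bricks or is drawn independently for each brick from a fixed distribution. Bricks do not rotate. They fall vertically until they meet the floor or another brick, and one contact is enough for stability.

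We start from $N\ge L^2$ bricks laid as an ordinary wall, with courses on even and odd columns in turn. Each brick touching the floor is extracted at rate 1, so the next one to go is always chosen uniformly. The packing settles at once. The extracted brick is then dropped into a *hollow*, a column whose top brick lies below the top bricks of both neighboring columns. The hollow may be selected by any rule that does not involve the thicknesses.

The avalanche consists of the extracted brick and all the bricks that fall, and $s$ is their number. Probabilities and means refer to the steady state and include the average over thicknesses. We write $\langle X;A\rangle$ for the mean of $X$ times the indicator of the event $A$. The exponent $\tau$ is defined by $P(s\ge n)=n^{1-\tau+o(1)}$ after the limit $L\to\infty$, and $\beta$ is defined in the same way for heights.

Vertically falling blocks were simulated by Snyder and Ball [3], and our stability rule is that of the "sticky" particles of Ref. [5]. It is deposition into hollows that makes the present model solvable. Later simulations of Tetris packings found persistent channels and bubble-like large events [6], again without an exact treatment. We borrow several tools: Viennot's heaps of pieces [7], the relation between corner growth and the exclusion process [8], and the sliding-minimum solution of ballistic annihilation [9]. The exponent $7/5$ is known for trees in ballistic deposits [10] and has been proved for geodesic trees in last-passage percolation [11], a result we use below. What is new is the solution of the recycling problem, and the structure and avalanche laws that follow from it.

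We begin with the steady state. Label each brick of the initial wall by the number $m$ of its course. Give a newly dropped brick the label of the top brick in its column plus 2. By induction on the number of extractions, column $x$ holds the labels $S(x),S(x)+2,\dots,T(x)$, where

$$|S(x+1)-S(x)|=|T(x+1)-T(x)|=1,\tag{2}$$

and of two bricks that obstruct each other the one with the larger label is higher. Indeed, bricks cannot pass each other, so the bricks on the floor correspond to the valleys (local minima) of $S$ and the hollows to the valleys of $T$. Each cycle raises one valley of each path by 2, which preserves Eq. (2).

The two paths never meet. The average of $T-S$ over the columns is $2N/L-2\ge 2L-2$, and each path has range at most $M$. Hence $\min T-\max S\ge L-2\ge M$.

The path $S$ therefore evolves on its own, each valley turning into a peak at rate 1. This is the totally asymmetric exclusion process, with the up steps as particles. A closed path has as many peaks as valleys, so the uniform measure on sequences of $M$ up and $M$ down steps is stationary. The process is irreducible, so this is the steady state. No choice made in the dynamics involves the thicknesses, so given $S$ they remain independent with their original law.

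A typical extraction sees a uniformly chosen pair (path, valley). We put that valley at the origin, with $S(0)=0$ and $S(\pm1)=1$. The $\binom{2M-2}{M-1}$ arrangements of the other steps are then equally likely. As $L\to\infty$, $S$ becomes a simple random walk, conditioned to have a valley at the origin when we discuss an avalanche.

The cylinder fixes the mean slope of $S$ at zero, but this is not a hidden tuning. With side walls (and $N\ge2L^2$), $S$ is the open exclusion process with unit entry and exit rates. Its steady state converges in the bulk to the same random walk [12], whatever the initial slope.

The packing is recovered from $S$ as follows. Let $G(x,m)$ be the height of the upper face of brick $(x,m)$, with $G=0$ for $m<S(x)$. Then

$$G(x,m)=\omega(x,m)+\max\{G(x-1,m-1),\,G(x+1,m-1)\}.\tag{3}$$

Thus $G$ is the largest total thickness of a chain of bricks descending from $(x,m)$ by steps $(\pm1,-1)$. A maximal chain ends on the floor, and extraction forbids exactly the chains containing the extracted brick. It follows that *a brick falls if and only if all its maximal chains end at the extracted brick*. It falls by at most the thickness of that brick.

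We now describe the structure formed by identical bricks, taking $L=\infty$. Bricks then lie in layers $k=1,2,\dots$. Let $S_k(x)$ be the lowest label in column $x$ when the first $k$ layers are ignored. Layer $k+1$ consists of the valleys of $S_k$, so $S_{k+1}(x)=1+\min\{S_k(x-1),S_k(x+1)\}$. As in Ref. [9], iteration gives

$$S_k(x)=k+\min\{S(x-k),S(x-k+2),\dots,S(x+k)\}.\tag{4}$$

A unit cell of layer $k$ is covered exactly when the lower end of the corresponding step of $S_{k-1}$ is a valley. The empty cells therefore correspond one to one to the points $x$ with $S_{k-1}(x-1)\ne S_{k-1}(x+1)$. Equation (4) turns this into a simple rule:

*Layer $k$ has one empty cell for each window $[x-k,x+k]$ on which $S$ has a strict minimum at an end point. The cell is $[x,x+1]$ for the left end and $[x-1,x]$ for the right end.*

Voids thus lie on straight diagonal lines issuing from the floor. A random walk avoids its starting level for $2k$ steps with probability [13]

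$$u_k=4^{-k}\binom{2k}{k}=\frac{1+O(1/k)}{\sqrt{\pi k}},\tag{5}$$

so the packing fraction of layer $k$ is exactly $1-u_k$.

These voids are strongly segregated. Fix $0<\epsilon<1/2$ and consider the box $|x|\le\epsilon h$, $|k-h|\le\epsilon h$. On average it contains of order $h^{3/2}$ empty cells. Every window belonging to the box lies inside $|y|\le(1+2\epsilon)h$ and contains $|y|\le(1-2\epsilon)h$. If the minimum of $S$ over the larger interval is attained in the interior of the smaller one, the box has no void at all and is a piece of perfect wall. The arcsine law for the position of the minimum [13] gives

$$\liminf_{h\to\infty}P(\text{box is a perfect crystal})\ \ge\ \frac2\pi\arcsin\frac{1-2\epsilon}{1+2\epsilon}=1-O(\sqrt\epsilon).\tag{6}$$

Almost all of the packing near height $h$ therefore belongs to crystals of size proportional to $h$, although the mean spacing of voids in a layer is only $\sqrt{\pi h}$. The void lines bunch into boundaries between the crystals.

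The crystals outlive the bricks that form them. Let $S^t$ be the path at time $t$. The increment $S^t(x)-S^0(x)$ is twice the integrated current of the stationary exclusion process at density $1/2$. It has mean $t/2$ and variance $O(t^{2/3})$ [14]. Take any $t=o(h^{3/2})$. Then the profiles $[S^t(hy)-t/2]/\sqrt h$ and $S^0(hy)/\sqrt h$ differ by $o(1)$ in probability at each $y$. Both are rescaled random walks, so by tightness the difference is uniformly small on bounded intervals.

The two profiles thus converge jointly to the same Brownian motion, whose minimum on an interval is attained at a unique point. Hence Eq. (6) also holds for the event that the box is perfect *at both times* $0$ and $t$. Meanwhile each column loses $t/4+O(t^{1/3})$ bricks, so the material in the box leaves the system within a time of order $h$. This establishes, for the present model, the long-lived inhomogeneities conjectured in Ref. [5].

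We turn next to the avalanches of identical bricks, first at finite $L$. Extend $S$ periodically. A chain from $(x,m)$ can reach the lowest brick of column $y$ precisely when $y$ belongs to

$$Y(x,m)=\{y:\ S(y)+|x-y|\le m\},$$

and it then has $m-S(y)+1$ members. By Eq. (2), $Y$ is an interval. The brick $(x,m)$ falls if and only if $S$ attains its minimum over $Y$ only at multiples of $L$. There are two cases.

Suppose first that $S$ has a zero which is not a multiple of $L$. Let $-2p$ and $2q$ be the zeros nearest to the origin on each side, so that $p+q\le M$. An interval containing two multiples of $L$ also contains another zero. Up to a shift by a period, the condition for falling is therefore $0\in Y\subset(-2p,2q)$, that is,

$$|x|\le m,\qquad m<|x+2p|,\qquad m<|x-2q|.$$

In the coordinates $x=j-i$, $m=i+j$, this reads $0\le i<p$, $0\le j<q$. All these bricks are present because $\min T\ge M$, and brick $(i,j)$ lies in layer $i+j+1$. So *the avalanche is a tilted rectangle of size $s=pq$ and height $p+q-1$.*

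The two excursions of $S$ are counted by the Catalan numbers $C_k=\binom{2k}{k}/(k+1)$, and the rest of the path is an arbitrary bridge. Hence

$$P_L(p,q)=C_{p-1}\,C_{q-1}\binom{2(M-p-q)}{M-p-q}\Big/\binom{2M-2}{M-1}.\tag{7}$$

In the second case the origin is the unique minimum of $S$ on the ring. This has probability

$$C_{M-1}\Big/\binom{2M-2}{M-1}=\frac2L .\tag{8}$$

Every brick with $m\ge|x|$ then falls, where $|x|$ is measured on the ring. At most $\sum_x|x|/2=L^2/8$ bricks stay in place, so $s\ge N-L^2/8$. The rectangles, by contrast, have $s\le L^2/16$. The largest events thus form an isolated peak, whose weight does not decrease as the packing is made taller. An excess of large avalanches was noticed in Refs. [5,6]. Here it has a definite structural cause, the extraction of the brick at the deepest valley.

As $L\to\infty$, Eq. (7) tends to $f_pf_q$, where

$$f_k=\frac{2C_{k-1}}{4^{k}}=u_{k-1}-u_k=\frac{1+O(1/k)}{2\sqrt\pi\,k^{3/2}}.$$

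The two sides become independent, with $P(p>k)=u_k$, and

$$P(s=n)=\sum_{k\mid n}f_k\,f_{n/k}.\tag{9}$$

This lies between two constant multiples of $d(n)\,n^{-3/2}$, where $d(n)$ is the number of divisors of $n$. For the tail we have

$$P(s>n)=u_n+\sum_{k\le n}f_k\,u_{\lfloor n/k\rfloor}.$$

The $k$th term of the sum equals $[1+O(1/k)+O(k/n)]/(2\pi k\sqrt n)$. Summing gives our central result,

$$\boxed{\,P(s>n)=\frac{\ln n+O(1)}{2\pi\sqrt n}\,}\tag{10}$$

The exponent is $\tau=3/2$, as measured in Ref. [5], but the law is not a pure power.

We can now examine the mean-field argument. The generating function of $f_k$ is $F(z)=1-\sqrt{1-z}$, which satisfies $F^2=2F-z$. So $P(p+q=k)=2f_k$ for $k\ge2$, and

$$P(\text{height}\ge h)=2u_h,\qquad \beta=3/2.\tag{11}$$

The mean number of avalanche bricks in layer $h$ is

$$\sum_{i+j=h-1}u_iu_j=1,\tag{12}$$

since $\sum_k u_kz^k=(1-z)^{-1/2}$. This is the flux balance behind Eq. (1), and it holds exactly. Yet Eq. (1) implies $\tau=2-1/\beta$, which would give $4/3$ instead of $3/2$. The two relations in Eq. (1) therefore cannot both hold for every compact packing.

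What fails is the assumption of a single width exponent. For fixed $r$ and large $h$,

$$P(\min(p,q)=r,\ \text{height}\ge h)=2f_r\,u_{h-r}.$$

Given that an avalanche reaches height $h$, its shorter side thus converges in law to $f_r$. A typical tall avalanche is a strip of width of order one. By the rule for voids, the cell $[k,k+1]$ of layer $k$ is empty for $k<q$, and similarly on the left, so the strip runs along a void line.

The flux is carried by a different family. Terms with $\min(i,j)\le\epsilon h$ contribute only $O(\sqrt\epsilon)$ to Eq. (12). The rest comes from avalanches with both sides larger than $\epsilon h$, whose probability is of order $1/h$. These rare events have $\gamma=1$ and $\beta=2$, and they do obey Eq. (1).

The bound $\tau\le3/2$ needs no assumption about shapes. Let the thickness have any continuous distribution and take $L=\infty$. Every brick has a unique maximal chain, so it belongs to the avalanche of exactly one floor brick. Let $s_K$ count the avalanche bricks that are among the $K$ lowest in their columns. There are $K$ such bricks per column and valleys have density $1/4$, so translation invariance gives $\langle s_K\rangle=4K$.

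Column $x$ can contribute to $s_K$ only if $S(x)+2(K-1)\ge|x|$, that is, if the walk from $0$ to $x$ makes fewer than $K$ down steps. The number $R$ of such columns is, up to a constant, a sum of $2K$ geometric variables of mean 2. Hence $K\langle R;R>5K\rangle$ is exponentially small in $K$. Since $s_K\le KR$, we obtain

$$\langle\min(s,5K^2)\rangle\ \ge\ \langle s_K;R\le5K\rangle\ \ge\ 4K-o(1).\tag{13}$$

The steady state therefore has infinite mean avalanche size, and no tail with $\tau>3/2$ is possible.

This bound need not be attained. Let $\omega$ be exponential with mean 1, again with $L=\infty$. If height is read as time, Eq. (3) is once more the exclusion process, with the thicknesses as waiting times [8]. Every horizontal section then has the statistics of the floor, and the packing fraction is $1/2$ at all heights. We shall prove that for large $n$

$$c\,n^{-2/5}\le P(s\ge n)\le C\,n^{-2/5},\qquad\text{so that}\quad\tau=7/5,\tag{14}$$

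with positive constants $c$ and $C$.

We use two known facts about independent unit exponential weights $\omega(i,j)$ on all of $\mathbb Z^2$. First [15], there is a function $B$, the Busemann function for the direction $(-1,-1)$, whose increments are stationary jointly with the weights and which obeys

$$B(i,j)=\omega(i,j)+\max\{B(i-1,j),B(i,j-1)\}.$$

Its increments along the half-lines $\{(i,-1)\}_{i\ge-1}$ and $\{(-1,j)\}_{j\ge-1}$ are independent exponentials of mean 2. They are also independent of the weights in the quadrant $i,j\ge0$. Call the site that realizes the maximum the parent of $(i,j)$. Following parents traces the semi-infinite geodesics. Second, by Theorem 1.1 of Ref. [11], the number $\sigma$ of descendants of the origin, itself included, has $P(\sigma\ge n)$ between two constant multiples of $n^{-2/5}$.

The link with our packing is the identity

$$P(s\ge n)=\langle\omega_0;\ \sigma\ge n\rangle,\qquad\omega_0=\omega(0,0).\tag{15}$$

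To derive it, write Eq. (3) in the coordinates $(i,j)$, where it is the same recursion as for $B$. The avalanche is the set of descendants of the origin. (Trees rooted on a substrate in this way are called geodesic forests in Ref. [16].) It is determined by the thicknesses in the quadrant and by the sequences $a_i=G(i,-1)$ and $b_j=G(-1,j)$, for $i,j\ge0$.

Brick $(i,-1)$ is absent exactly when the first $i+1$ steps of $S$, read leftwards from the origin, all go up. Hence $a_0=\dots=a_\kappa=0$, with $P(\kappa=k)=2^{-k-1}$. The later $a_i$ are the jump times of a tagged particle that has independent fair steps ahead of it. By Burke's theorem [17] they form a Poisson process of rate $1/2$, independent of $\kappa$. The same holds for $b$. The two sequences and the quadrant involve disjoint steps and bricks, so they are independent.

Now consider $B$ under the measure weighted by $\omega_0$. Under this measure $\omega_0=\eta+\eta'$, a sum of two independent unit exponentials. Put

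$$\lambda=\max\{B(0,-1),B(-1,0)\}+\eta,\qquad z_1=\lambda-B(0,-1),\qquad z_2=\lambda-B(-1,0).$$

Then $\min(z_1,z_2)=\eta$, while $z_1-z_2$ is an independent difference of two exponentials of mean 2. The joint density of $(z_1,z_2)$ is therefore

$$e^{-\min(z_1,z_2)}\cdot\tfrac14e^{-|z_1-z_2|/2}=\tfrac14e^{-(z_1+z_2)/2}.$$

So $z_1$ and $z_2$ are independent exponentials of mean 2.

The points $B(i,-1)-B(0,-1)$, $i\ge1$, form a Poisson process of rate $1/2$ independent of $z_1$. The number of them below $z_1$ has the law of $\kappa$, and beyond $z_1$ the process starts afresh. The same is true on the other half-line. Consequently the positive parts of $B(i,-1)-\lambda$ and $B(-1,j)-\lambda$ have the joint law of $a$ and $b$, and $B(0,0)-\lambda=\eta'$ is an independent unit exponential. Inside the quadrant $B-\lambda$ is positive, so taking positive parts on the boundary changes no value there and no descendant of the origin. This proves Eq. (15).

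Raising $\omega_0$ favors the paths through the origin and no others, so $\sigma$ is nondecreasing in $\omega_0$. Therefore $\langle\omega_0;\sigma\ge n\rangle\ge P(\sigma\ge n)$, which gives the lower bound in Eq. (14).

For the upper bound, call a site *large* if it has at least $n$ descendants, and let $\theta=P(\sigma\ge n)$ be the density of large sites. Link each large site to one of its large children, if it has any, taking the left one when there is a choice. The links form disjoint strings. Each string has an upper end, which is a large site with no large child. These ends have disjoint sets of descendants, so their density is at most $1/n$. Starting from the upper end, cut each string into segments of $r=\lceil\sqrt n\,\rceil$ sites.

The leftover sites have density $\delta\le r/n$. For any event $A$ of probability $\delta$, a unit exponential satisfies $\langle\omega_0;A\rangle\le\delta(1+\ln(1/\delta))$. So these sites contribute $O(n^{-1/2}\ln n)$ to Eq. (15).

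The segments have density at most $\theta/r$. The weight of a segment is at most the largest weight $\Gamma$ of a descending path of $r$ sites from its top. There are fewer than $2^r$ such paths and $\langle e^{\omega/2}\rangle=2$, so $P(\Gamma>z)\le4^re^{-z/2}$. The segments thus contribute at most $4r\cdot\theta/r+\langle\Gamma;\Gamma>4r\rangle$, and the last term is exponentially small in $r$. Altogether

$$\theta\le P(s\ge n)\le4\theta+O(n^{-1/2}\ln n),$$

which proves Eq. (14). Reference [5] obtained a change of universality class by letting particles fall long distances. Here no brick falls further than the thickness of the extracted one, and the class changes through disorder in particle size alone.

Several questions remain open. We have not solved the Tetris model itself, whose particles move diagonally, and our results say nothing about its bubbles [6] or about loose packings with $\tau>3/2$. Among random thicknesses we have determined $\tau$ only in the exponential case. We expect $7/5$ for other continuous laws with light tails, but have proved only Eq. (13) for them. The logarithm in Eq. (10) suggests a test for other models, since it comes from rectangles of all aspect ratios contributing equally. Recording the two principal dimensions of each avalanche would show whether the thin events along grain boundaries and the broad events that carry the flux are distinct there too.

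---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] D. Dhar and R. Ramaswamy, Phys. Rev. Lett. **63**, 1659 (1989).

[3] R. E. Snyder and R. C. Ball, Phys. Rev. E **49**, 104 (1994).

[4] S. S. Manna and D. V. Khakhar, cond-mat/9808030; S. S. Manna, cond-mat/0009174.

[5] S. Krishnamurthy, V. Loreto, H. J. Herrmann, S. S. Manna and S. Roux, Phys. Rev. Lett. **83**, 304 (1999); cond-mat/9812074.

[6] S. Krishnamurthy, V. Loreto and S. Roux, Phys. Rev. Lett. **84**, 1039 (2000); cond-mat/9905404.

[7] G. X. Viennot, Lecture Notes in Mathematics **1234**, 321 (1986).

[8] H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981).

[9] Y. Elskens and H. L. Frisch, Phys. Rev. A **31**, 3812 (1985); J. Krug and H. Spohn, Phys. Rev. A **38**, 4271 (1988); V. Belitsky and P. A. Ferrari, J. Stat. Phys. **80**, 517 (1995).

[10] J. Krug and P. Meakin, Phys. Rev. A **40**, 2064 (1989).

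[11] M. Balázs, R. Basu and S. Bhattacharjee, *Geodesic trees in last passage percolation and some related problems*, arXiv:2308.07312.

[12] T. M. Liggett, Trans. Amer. Math. Soc. **213**, 237 (1975).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed. (Wiley, 1968), Chap. III.

[14] P. L. Ferrari and H. Spohn, Commun. Math. Phys. **265**, 1 (2006); M. Balázs and T. Seppäläinen, Ann. of Math. **171**, 1237 (2010).

[15] T. Seppäläinen, *Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process*, arXiv:1812.02689, Secs. 3 and 4.

[16] S. I. López and L. P. R. Pimentel, *Geodesic forests in the last-passage percolation*, arXiv:1510.01552.

[17] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VIII, Sec. 4. The form used here is due to Kesten: a tagged particle with sites ahead occupied independently with probability $\rho$ jumps as a Poisson process of rate $1-\rho$.
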